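\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sal}{\mathcal T}
\newcommand{\wt}{\widetilde}

\title{Graph braid and surface groups in right-angled\\ Artin groups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Crisp and Wiest that all graph braid
groups, and all surface groups with exactly three exceptions, embed
quasi-isometrically in right-angled Artin groups. Injectivity comes from a
permutation action. The surfaces come from three small square complexes and one
move, which adds a handle. The three exceptions are excluded together by an
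elementary statement about commutators of tree automorphisms.
\end{abstract}

\section{Introduction and statement of results}

A finite simple graph $\Delta$ determines a \emph{right-angled Artin group}
$A_\Delta$, with a generator for each vertex and a relation $uv=vu$ for each
edge. Servatius, Droms and Servatius \cite{SDS} found hyperbolic surface groups
inside such groups, and Crisp and Wiest \cite{CW} settled which surfaces occur.
Every surface group embeds quasi-isometrically in some $A_\Delta$, except for
those of the projective plane $RP^2$, the Klein bottle $Kl$ and the closed
surface $S_{-1}$ of Euler characteristic $-1$, and these three do not embed at
all. They also embedded every graph braid group, by a local isometry of cubed
complexes. We reprove these results, Theorems 2, 3 and 7 of \cite{CW}, in full.
They appear below as Theorems \ref{braid}, \ref{surface} and \ref{lyndon}. The
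separate results of \cite{CW} on embeddings into braid groups are not treated.

Section \ref{labels} contains the criterion for injectivity, and Section
\ref{graphs} applies it to graph braid groups. The proof in \cite{CW} rests on
CAT(0) geometry, and Genevois \cite{Gen} has given a version based on rewriting
words. Here we let $A_\Delta$ permute the vertices of a universal cover, so that
neither a curvature condition nor a solution of the word problem is needed. The
idea is not new: it is the canonical completion and retraction of Haglund and
Wise \cite{HW}, carried out in the universal cover. Our hypotheses are a variant
of their specialness and of the special colorings of \cite{Gen}.

The main simplifications are in Section \ref{surfaces}, which concerns surfaces.
Crisp and Wiest assemble their surfaces from four pieces, each carrying a system
of curves specified by a figure, and treat Euler characteristic $-5$ separately.
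We observe instead that the criterion survives connected sum with a torus made
of four squares. Only three surfaces then have to be examined. One is that
torus, one is a configuration space found by Abrams \cite{Ab} and also used in
\cite{CW}, and the last has ten squares.

The exceptions are governed by the equation $x^2y^2=z^2$. Lyndon \cite{Lyn}
showed that its solutions in a free group commute. Crisp and Wiest extended this
to $A_\Delta$ by representing a solution by curves on $S_{-1}$, classifying the
curves and simplifying them, and they used bi-orderability to exclude $Kl$. The
extension also follows from either of two later theorems, which are much
stronger and take longer to prove. One is the theorem of Antol\'\i n and
Minasyan \cite{AM} that non-abelian subgroups of $A_\Delta$ map onto a free group
of rank two. The other is Heuer's bound of $1/2$ for stable commutator length
\cite{Heu} (see also \cite{CH,Mar}). Like these authors we use a splitting of
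$A_\Delta$ over a standard subgroup. All that we need about it is that, if no
element exchanges two vertices of a tree, then the square of a translation is
never a commutator. This takes two paragraphs and disposes of all three
exceptions.

Beyond covering spaces and the classification of surfaces, the proofs use only
the \v Svarc--Milnor lemma and the basic facts about trees recalled in Section
\ref{surfaces}. A note of R\"over \cite{Rov} on subgroups of the group of the
$5$-cycle may be related to the constructions; we have not been able to consult
it.

\section{Background on labelled cube complexes}\label{labels}

A \emph{cubed complex} is made of unit Euclidean cubes glued by isometries of
their faces.

\begin{defn}
A \emph{$\Delta$-labelling} of a cubed complex $X$ gives each edge an
orientation and a label, which is a vertex of $\Delta$. Opposite sides of a
square must have the same label and direction, and the two labels of a square
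must be adjacent in $\Delta$. The labelling is \emph{admissible} if, at every
vertex $p$ of $X$,
\begin{itemize}
\item[(A1)] the edges at $p$ have distinct labels, and none is a loop;
\item[(A2)] any two edges at $p$ with adjacent labels form a corner of a square.
\end{itemize}
A label \emph{occurs at} $p$ if some edge at $p$ carries it.
\end{defn}

The boundary of each square spells a defining relation of $A_\Delta$. Reading
the labels along edge loops, with signs given by the orientations, therefore
defines a homomorphism $\psi\colon\pi_1(X)\to A_\Delta$.

\begin{lemma}\label{action}
If $X$ is finite, connected and admissibly labelled, then $\psi$ is injective
and is a quasi-isometric embedding.
\end{lemma}

\begin{proof}
Lift the labelling to the universal cover $\wt X$, where it is still admissible.
For a vertex $p$ of $\wt X$ and a label $v$, let $p\cdot v$ be the other end of
the $v$-edge at $p$ if $v$ occurs at $p$, and let $p\cdot v=p$ otherwise. By
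(A1) this defines an involution of the vertex set.

Let $u$ and $v$ be adjacent in $\Delta$. If $v$ occurs at one end of a $u$-edge,
then the square given by (A2) shows that it occurs at the other end. Thus
\begin{equation}\label{occurs}
v\text{ occurs at }p\quad\Longleftrightarrow\quad v\text{ occurs at }p\cdot u.
\end{equation}
If $u$ and $v$ both occur at $p$, then $(p\cdot u)\cdot v$ and
$(p\cdot v)\cdot u$ are both the far corner of the square they span. If one of
them, say $v$, does not occur at $p$, then both equal $p\cdot u$ by
\eqref{occurs}. So the involutions define a right action of $A_\Delta$ on the
vertex set of $\wt X$.

The word read along an edge path carries its first vertex to its last. Hence
$o\cdot\psi(\gamma)=\gamma o$ for all $\gamma\in\pi_1(X)$, where $o$ is the base
vertex of $\wt X$. Deck transformations act freely, so $\psi$ is injective.

Each generator moves a vertex across at most one edge. The word length of
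$\psi(\gamma)$ is therefore at least the distance from $o$ to $\gamma o$ in the
$1$-skeleton of $\wt X$. Since $\pi_1(X)$ acts freely on this graph with finite
quotient, the orbit map is a quasi-isometry (the \v Svarc--Milnor lemma
\cite[I.8.19]{BH}). This gives the required lower bound. The upper bound holds
for any homomorphism of finitely generated groups.
\end{proof}

\section{Graph braid groups in right-angled Artin groups}\label{graphs}

Let $G$ be a finite simplicial graph. The reduced configuration space $X_n(G)$
has one cube $c_1\times\dots\times c_n$ for each unordered set of $n$ pairwise
disjoint closed cells of $G$. Its fundamental group, at any base vertex, is the
reduced braid group $RB_n(G)$. The ordinary braid group $B_n(G)$ is the reduced
braid group of a fine enough subdivision of $G$ \cite{Ab}.

Let $\Delta(G)$ have the edges of $G$ as its vertices, two being adjacent when
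they are disjoint. Orient the edges of $G$. An edge of $X_n(G)$ moves one
particle along an edge $e$ of $G$; give it the label $e$ and the orientation of
$e$. This is a $\Delta(G)$-labelling.

The Salvetti complex $\Sal_\Delta$ has one vertex, an oriented loop for each
vertex of $\Delta$, and a $k$-cube closing up to a $k$-torus for each set of $k$
pairwise adjacent vertices. Its fundamental group is $A_\Delta$. Sending each
cube to the cube with the same labels, respecting orientations, gives a map
$\Phi\colon X_n(G)\to\Sal_{\Delta(G)}$ which induces $\psi$.

\begin{thm}[Crisp--Wiest]\label{braid}
For all $G$ and $n$, the map $\Phi$ induces an injective, quasi-isometric
embedding $RB_n(G)\to A_{\Delta(G)}$. Moreover, $\Phi$ is a local isometry for
the Euclidean path metrics.
\end{thm}

\begin{proof}
A label $e$ occurs at a vertex of $X_n(G)$ precisely when just one endpoint of
$e$ is occupied, and it then occurs once. Moves along pairwise disjoint edges
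are independent, so pairwise adjacent labels occurring at a vertex span a unique
cube. In particular the labelling is admissible, and Lemma \ref{action} gives
the first assertion.

For the second, let $X$ be a component of $X_n(G)$. Lift $\Phi$ to a map
$\wt\Phi\colon\wt X\to\wt\Sal$ of universal covers with $\wt\Phi(o)=1$, the
vertices of $\wt\Sal$ being the elements of $A_{\Delta(G)}$. Put
$r(g)=o\cdot g$. A cube of $\wt\Sal$ has vertices
$ge_1^{\epsilon_1}\cdots e_k^{\epsilon_k}$, where $\epsilon_i\in\{0,1\}$ and the
$e_i$ are pairwise disjoint. Those $e_i$ which occur at $r(g)$ span a cube of
$\wt X$, and by \eqref{occurs} the others fix every vertex of that cube. So $r$
extends over each cube of $\wt\Sal$ as a coordinate projection. A cube of
$\wt X$ is determined by one corner and its labels, so these extensions agree on
faces and $r\circ\wt\Phi$ is the identity. Neither $r$ nor $\wt\Phi$ increases
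the length of a path. Hence $\wt\Phi$ is an isometric embedding, and $\Phi$ is a
local isometry.
\end{proof}

\section{Surface groups and right-angled Artin groups}\label{surfaces}

Surfaces are assumed to be connected and of finite type.

\begin{thm}[Crisp--Wiest]\label{surface}
\leavevmode
\begin{itemize}
\item[\rm(i)] The fundamental group of any surface other than $RP^2$, $Kl$ and
$S_{-1}$ is isomorphic to a quasi-isometrically embedded subgroup of a
right-angled Artin group.
\item[\rm(ii)] No right-angled Artin group contains $\pi_1(RP^2)$, $\pi_1(Kl)$
or $\pi_1(S_{-1})$.
\end{itemize}
\end{thm}

\begin{proof}
The sphere and the non-closed surfaces have free fundamental groups of finite
rank, and these are right-angled Artin groups. The rest of (i) follows from
Lemma \ref{action} and Proposition \ref{squarings} below. Part (ii) is Corollary
\ref{exceptions}.
\end{proof}

\begin{defn}
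A square of a labelled complex is \emph{solitary} if no other square has the
same pair of labels. A \emph{good squaring} of a closed surface is a
decomposition as a cubed complex, with an admissible labelling and at least one
solitary square.
\end{defn}

For example, take a circle made of two oriented edges $u,u'$ and a circle made
of two oriented edges $v,v'$. Their product is a torus $T$ with four squares,
labelled over the $4$-cycle $u,v,u',v'$. Each of its four vertices meets each
label once and is a corner of every square, and all the squares are solitary. So
this is a good squaring.

\begin{lemma}\label{handle}
If $S$ has a good squaring, then so does $S\,\#\,T$.
\end{lemma}

\begin{proof}
Let $S$ be labelled over $\Delta$, let $Q$ be a solitary square with labels
$u,v$, and let $u',v'$ be new symbols. The four corners of $Q$ are distinct by
(A1): adjacent corners because there are no loops, and opposite corners because
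a $u$-edge leaves one of them and a $u$-edge enters the other. So $Q$ is an
embedded disk.

Identify $Q$ with the square $u\times v$ of $T$, respecting labels and
orientations, and delete its interior. The result is $S\,\#\,T$. Since $Q$ was
solitary, no square with labels $u,v$ remains. We therefore have a
$\Delta'$-labelling, where $\Delta'$ is obtained from $\Delta$ by replacing the
edge $uv$ with the path $u,v',u',v$.

Condition (A1) holds because each corner of $Q$ gains one $u'$-edge and one
$v'$-edge, while the other vertices gain nothing. For (A2), consider two edges
at a vertex whose labels are adjacent in $\Delta'$. If both labels are old, they
are not the pair $u,v$, so the square that the edges spanned in $S$ is still
present. If one label is new, then the vertex is a corner of $Q$, and the edges
span one of the three remaining squares of $T$. Those three squares are
solitary.
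\end{proof}

Adding a handle preserves orientability or non-orientability and lowers $\chi$
by $2$. So we need just one starting surface in each of three cases.

\paragraph{Case $S$ orientable, $\chi(S)\le0$}
Start with $T$. (The resulting surfaces lie in products of two theta graphs;
compare \cite{KKS}. The one of genus two appears in the last section of
\cite{CW}.)

\paragraph{Case $\chi(S)$ odd, $\chi(S)\le-3$}
Start with $X_2(K_{3,3})$. Its labelling is admissible by Section \ref{graphs},
and each square $e\times f$ is determined by its labels $e,f$. We recall why it
is a surface \cite{Ab}. If the two particles lie in different parts of
$K_{3,3}$, then each has two moves, and any move of one is disjoint from any
move of the other. The link is then a $4$-cycle. If they lie in the same part,
then each has three moves, and moves of the two particles are disjoint exactly
when their targets differ. The link is then a $6$-cycle. The complex is
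connected, and it has $\binom62=15$ vertices, $9\cdot4=36$ edges and
$9\cdot4/2=18$ squares. So it is the closed surface with $\chi=-3$.

\paragraph{Case $S$ non-orientable, $\chi(S)$ even, $\chi(S)\le-2$}
Let $R$ be a single labelled square, with labels $v_1,v_2$. Form $Z$ by
attaching to $R$ two new oriented edges $v_4,v_4'$, one for each pair of
opposite corners. The $1$-skeleton of $Z$ is $K_4$. Let $L$ be a circle made of
two vertices $0,1$ and two oriented edges $v_3,v_5$. The edges of $Z\times L$
inherit labels and orientations from the factors. Let $Y\subset Z\times L$
consist of the whole $1$-skeleton and ten squares:
\begin{itemize}
\item $R\times\{0\}$ and $R\times\{1\}$;
\item $e\times v_3$, for the four edges $e$ of $Z$ labelled $v_2$, $v_4$ or $v_4'$;
\item $e\times v_5$, for the four edges $e$ of $Z$ labelled $v_1$, $v_4$ or $v_4'$.
\end{itemize}
Then $Y$ is labelled over the $5$-cycle $v_1,\dots,v_5$ with an extra vertex
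$v_4'$ joined to $v_3$ and $v_5$. At each vertex of $Y$ there are five edges,
labelled
\[
v_1,\quad v_2,\quad v_3,\quad (v_4\text{ or }v_4'),\quad v_5,
\]
and there is exactly one square for each cyclically consecutive pair. Thus the
labelling is admissible, and $Y$ is a closed connected surface with
$\chi=8-20+10=-2$. The square $v_4\times v_3$ is solitary.

The displayed cyclic order orients $Y$ near each vertex. The orientations at the
two ends of an edge are opposite, since the square carrying the next label lies
on the same side of the edge at both ends. A triangle in $K_4\times\{0\}$
therefore reverses orientation. So $Y$ is non-orientable, and we start with $Y$.

\medskip
By Lemma \ref{handle} and the classification of surfaces, we have proved:

\begin{prop}\label{squarings}
Every closed surface other than the sphere, $RP^2$, $Kl$ and $S_{-1}$ has a good
squaring. \qed
\end{prop}

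It remains to exclude the three exceptions. We use the following standard facts
\cite[I.6.4]{Ser}. Let $g$ be an automorphism of a simplicial tree which inverts
no edge. Let $\ell(g)$ be the least distance that $g$ moves a vertex. The
vertices moved by exactly $\ell(g)$ form a subtree $M_g$.
\begin{itemize}
\item[(T1)] If $\ell(g)>0$, then $M_g$ is a line which $g$ translates by
$\ell(g)$. Conversely, any line which $g$ translates nontrivially is $M_g$.
\item[(T2)] If $p$ is the vertex of $M_g$ nearest to a vertex $q$, then
$q,\,p,\,gp,\,gq$ lie in this order on a geodesic.
\end{itemize}
We write $[a,b]=aba^{-1}b^{-1}$.

\begin{thm}[Crisp--Wiest]\label{lyndon}
In a right-angled Artin group, $x^2y^2=z^2$ implies $xy=z$. Consequently $x$,
$y$ and $z$ commute with one another.
\end{thm}

\begin{proof}
The second assertion follows from the first, since $x^2y^2=xyxy$ gives $xy=yx$.
The first rests on a statement about trees.

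\paragraph{Claim A}
\textsl{Let a group act on a tree so that no element exchanges two distinct
vertices. If $c^2$ is a commutator in this group, then $c$ fixes a vertex.}

\begin{proof}[Proof of Claim A]
Suppose not. By (T1), $c^2$ fixes no vertex and $M_{c^2}=M_c$. Among all pairs
$(a,b)$ with $[a,b]=c^{\pm2}$, choose one for which $\ell=\ell(a)$ is least.
After inverting $c$ if necessary, we have $c^2=aa'$, where $a'=ba^{-1}b^{-1}$.
Note that $\ell(a')=\ell$ and $M_{a'}=bM_a$. We show first that $M_a$ and
$M_{a'}$ are disjoint. Otherwise $s$ and $bs$ both lie in $M_a$ for some vertex
$s$. If $\ell=0$, then $c^2$ fixes $bs$, which is impossible. If $\ell>0$, then
some $a^{-k}s$ is at distance less than $\ell$ from $bs$. As $ba^k$ sends
$a^{-k}s$ to $bs$, we get $\ell(ba^k)<\ell$. But $[ba^k,a]=[b,a]=c^{-2}$, which
contradicts the choice of $(a,b)$.

Let $[p,q]$ be the shortest segment from $M_a$ to $M_{a'}$, and let $\delta>0$
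be its length. Apply (T2) to $a$ and to $a'$, and move the second geodesic by
$a$. This shows that each of the sequences
\[
q,\ p,\ ap,\ aq\qquad\text{and}\qquad ap,\ aq,\ c^2q,\ c^2p
\]
lies in order on a geodesic, with successive distances $\delta,\ell,\delta$. The
first geodesic ends with the nondegenerate segment $[ap,aq]$ that begins the
second. The second ends with the segment $[c^2q,c^2p]$ that begins the image of
the first under $c^2$. Their images under the powers of $c^2$ therefore fit
together without backtracking, and form a line which $c^2$ translates by
$2(\delta+\ell)$. This line is $M_c$, so $c$ translates it by $\delta+\ell$ in
the same direction. Hence $cq=ap$ and $cp=aq$. Then $a^{-1}c$ exchanges $p$ and
$q$, a contradiction.
\end{proof}

We prove the theorem for $A=A_\Delta$ by induction on the number of vertices of
$\Delta$, starting from the trivial group. Choose a vertex $v$. Let $B$ be the
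right-angled Artin group on the other vertices, and let $C\le B$ be generated by
the neighbours of $v$. Killing generators gives retractions
$\sigma\colon A\to B$ and $\rho\colon B\to C$. The presentation of $A$ displays
it as the HNN extension
\[
A=\langle\,B,v\mid vhv^{-1}=h\text{ for all }h\in C\,\rangle .
\]
So $A$ acts on the associated Bass--Serre tree \cite[I.5]{Ser}. The action
inverts no edge and is transitive on vertices. One vertex has stabiliser $B$,
and the stabiliser of each edge at that vertex is a conjugate of $C$ in $B$.

\paragraph{Claim B}
\textsl{No element of $A$ exchanges two distinct vertices of this tree.}

\begin{proof}[Proof of Claim B]
Such an element $g$ would reverse the segment between them. As it inverts no
edge, it would fix the middle vertex and exchange two edges there. After a
conjugation, this vertex has stabiliser $B$ and one of the two edges has
stabiliser $C$. Then $g\in B\setminus C$ and $g^2\in C$, so
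$g^2=\rho(g^2)=\rho(g)^2$. The theorem for $B$, applied to
$(x,y,z)=(g,1,\rho(g))$, gives $g=\rho(g)\in C$, a contradiction.
\end{proof}

Now let $x^2y^2=z^2$ in $A$, and put $c=xyz^{-1}$. Since $x^{-2}=y^2z^{-2}$,
\[
[xy,\,z^{-1}x]=xyz^{-1}\cdot xy^{-1}x^{-2}z=xyz^{-1}\cdot xyz^{-1}=c^2 .
\]
By Claims A and B, $c$ fixes a vertex. Conjugating $x$, $y$ and $z$ together, we
may assume that $c\in B$. The theorem for $B$ then gives
$c=\sigma(c)=\sigma(x)\sigma(y)\sigma(z)^{-1}=1$.
\end{proof}

\begin{cor}\label{exceptions}
None of $\pi_1(RP^2)$, $\pi_1(Kl)$ and $\pi_1(S_{-1})$ is isomorphic to a
subgroup of a right-angled Artin group.
\end{cor}

\begin{proof}
These groups are $\langle x\mid x^2\rangle$, $\langle x,y\mid x^2y^2\rangle$ and
$\langle x,y,z\mid x^2y^2=z^2\rangle$. Read any absent generator as $1$. In each
group $x^2y^2=z^2$, but the exponent sum of $x$ modulo $2$ shows that $xy\ne z$.
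\end{proof}

\paragraph{Remark}
The hypothesis of Claim A cannot be dropped, since $[a,b]=(ab)^2$ for the two
generators of $\Z/2*\Z/2$. For free groups the claim goes back to
Sch\"utzenberger \cite{Sch}. Commutators which are powers in free products were
described in \cite{CER}, using the normal forms of Wicks \cite{Wic}. Under a
stronger hypothesis on edge groups, the claim follows from the estimates of Chen
and Heuer \cite{CH}. The proof above combines two familiar devices: Euclidean
reduction of a pair of tree automorphisms (as in \cite{CV}), and the description
of the axis of a product \cite{CM}. The identity expressing $c^2$ as a
commutator is the algebraic form of Dyck's homeomorphism
$S_{-1}\cong T\,\#\,RP^2$.

\end{document}
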